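\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[defi]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gn}{{\mathfrak n}}
\newcommand{\gq}{{\mathfrak q}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Ann}{\operatorname{Ann}}

\title{On the Picard numbers of complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

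\begin{document}

\begin{abstract}
We determine, for every $g$, the set of Picard numbers of compact complex tori of dimension $g$, with no assumption of algebraicity. The gap theorem of Hulek and Laface for abelian varieties fails in this generality. We find all the gaps that remain, and we prove a structure theorem for tori of large Picard number from which their theorem follows. We also decide exactly which Picard numbers force a torus to be algebraic, and we count the missing values up to an error $O(g)$.
\end{abstract}

\maketitle

\section{Introduction}

The Picard number $\rho(X)$ of a compact K\"ahler manifold $X$ is the rank of its group of integral classes of type $(1,1)$. A complex torus of dimension $g$ has $h^{1,1}=g^2$, and hence
\[ 0\le \rho(X)\le g^2. \]
For $g=2$ all five values occur; on the two-dimensional case see \cite[Appendix]{EF} and \cite[Ch.~2]{BL99}. We write $P_g$ for the set of Picard numbers of complex tori of dimension $g$, and $R_g\subset P_g$ for the subset attained by abelian varieties.

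The sets $R_g$ were studied by Hulek and Laface. Their main result \cite[Theorem 1.1]{HL} is that $R_g$ avoids the ranges
\begin{equation}\label{HLgaps}
(g-1)^2+1<\rho<g^2 \quad (g\ge4), \qquad (g-2)^2+4<\rho<(g-1)^2+1\quad (g\ge 7).
\end{equation}
They also show that further gaps appear as $g$ grows, although $\#R_g/g^2$ tends to $1$. Laface \cite{La} obtained analogous results in positive characteristic. For arbitrary tori, Auffarth and Duque Franco \cite{AD} relate the Picard number to the degree of the field generated by the periods, and Bandman and Zarhin \cite{BZ} give explicit examples with $\rho=0$ in every dimension $g\geq 2$.

The arguments of \cite{HL} rest on Poincar\'e's reducibility theorem and on Albert's classification. Neither is available for complex tori: extensions need not split up to isogeny, and every finite-dimensional $\Q$-algebra occurs as an endomorphism algebra \cite{OZ}. The conclusion changes as well. We shall see that $(g-1)^2+2$ and $(g-2)^2+6$, which lie in the ranges \eqref{HLgaps}, are Picard numbers of tori. Our main result gives the complete list.

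\begin{thm}\label{main}
Let $g\ge2$. An integer $\rho$ is the Picard number of a complex torus of dimension $g$ if and only if
\begin{equation}\label{form}
\rho=m_1^2+\dots+m_t^2+k(k+1)+2l
\end{equation}
for some $t\ge1$ and non-negative integers $m_1,\dots,m_t,k,w,l$ with
\begin{equation}\label{cond}
m_1+\dots+m_t+k+w\le g,\qquad k+w\le m_1,\qquad w\le k,\qquad 2l\le w(w+1).
\end{equation}
\end{thm}

The squares in \eqref{form} come from powers of elliptic curves with complex multiplication (CM). The term $k(k+1)$ comes from non-split extensions of one such curve by itself, and the term $2l$ from combining three different extension classes. The first step towards showing that no other values occur is a structure theorem.

\begin{thm}\label{structure}
Let $X$ be a complex torus of dimension $g$ with $\rho(X)>\lceil g^2/2\rceil$ and $\rho(X)\ne\binom{g+1}2$. Then $X$ has a quotient isogenous to $E^m$, where $E$ is a CM elliptic curve, $m\ge g/2$, and
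\[ m^2\le\rho(X)\le m^2+(g-m)(g-m+1). \]
\end{thm}

The value $\binom{g+1}2$ has to be excluded because of the powers of a curve without CM, and the threshold $\lceil g^2/2\rceil$ cannot be lowered for any even $g$ (Lemma \ref{quartic}). It follows that, for all $1\le s\le g/2$, no torus has Picard number strictly between $(g-s)^2+s(s+1)$ and $(g-s+1)^2$. For abelian varieties one recovers \eqref{HLgaps}, with the same conditions on $g$. Both statements are in Corollary \ref{gaps}.

We can also say which Picard numbers are attained by non-algebraic tori. Call a solution of \eqref{form} and \eqref{cond} \emph{pure} if $k=0$ and the non-zero $m_i$ are pairwise distinct with sum $g$.

\begin{thm}\label{algebraic}
Let $g\ge2$ and $\rho\in P_g$, with $(g,\rho)\ne(3,5)$. The following are equivalent:
\begin{enumerate}
\item every complex torus of dimension $g$ and Picard number $\rho$ is an abelian variety;
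\item every such torus is isogenous to a product of elliptic curves;
\item every solution of \eqref{form} and \eqref{cond} is pure.
\end{enumerate}
For $(g,\rho)=(3,5)$ there is a non-algebraic torus.
\end{thm}

In low dimensions, Theorems \ref{main} and \ref{algebraic} give the following values.
\begin{center}
\begin{tabular}{c|l|l}
$g$ & $P_g$ & values forcing algebraicity\\ \hline
2 & 0--4 & 4\\
3 & 0--6, 9 & 9\\
4 & 0--11, 16 & 16\\
5 & 0--13, 15--18, 25 & 17, 25\\
6 & 0--22, 25--27, 36 & 26, 36\\
7 & 0--29, 31, 36--38, 49 & 37, 49\\
8 & 0--34, 36--40, 42, 49--51, 64 & 34, 50, 64
\end{tabular}
\end{center}

Finally, we count the missing values. Put $a_1=4/3$ and $a_{n+1}=a_n/(2+2^{-n})$, so that $a_2=8/15$ and $a_3=32/135$.

\begin{thm}\label{count}
As $g\to\infty$,
\[ g^2-\#P_g=\frac23(2g)^{3/2}+\sum_{n\ge2}a_n(2g)^{1+2^{-n}}+O(g). \]
The smallest positive integer outside $P_g$ is $g^2-(2g)^{3/2}+O(g^{5/4})$.
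\end{thm}

In Section \ref{sec:prelim} we describe a torus as a module over an algebra with involution. In Section \ref{sec:restr} we bound the Picard number by dividing out one generic vector at a time. We show that a large Picard number forces the algebra to have an ideal of codimension two, which proves Theorem \ref{structure}. This step is iterated in Section \ref{sec:structure}. The tori realizing all the values \eqref{form} are constructed in Section \ref{sec:constr}, and Theorem \ref{count} is proved in Section \ref{sec:asymp}.

\section{Preliminary work}\label{sec:prelim}

\subsection{Period algebras}
Up to isogeny, a complex torus $X$ is the same as a finite-dimensional $\Q$-vector space $V=H_1(X,\Q)$ with a complex structure $J$ on $V_\R$. By the Appell--Humbert theorem \cite[Ch.~2]{BL04}, $\NS(X)\otimes\Q$ is the space of alternating forms $\omega$ on $V$ with $\omega(Jv,v')=-\omega(v,Jv')$ on $V_\R$. We use a variant, with involution, of the algebra which Oort and Zarhin \cite{OZ} attach to a torus.

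\begin{defi}
A \emph{period algebra} is a finite-dimensional associative unital $\Q$-algebra $A$, with an anti-involution $*$ and an element $J\in A_\R$, such that $J^2=-1$, $J^*=-J$, and $J\notin A'_\R$ for every proper subalgebra $A'$ of $A$.
\end{defi}

Write $J=\sum c_iz_i$, where $z_i\in A$ and the $c_i\in\R$ are linearly independent over $\Q$. Then the $z_i$ generate $A$, and $z_i^*=-z_i$.

Throughout, modules are finite-dimensional left modules, ideals are two-sided, and their dimensions and codimensions are taken over $\Q$. An ideal $I$ is \emph{stable} if $I^*=I$, in which case $A/I$ is again a period algebra. Through $J$, every module $W$ defines a complex torus up to isogeny. In particular $\dim W$ is even, and we put $|W|=\frac12\dim W$.

A bilinear pairing $\omega$ of two modules is \emph{invariant} if $\omega(av,v')=\omega(v,a^*v')$ for all $a\in A$. It suffices to check this for the $z_i$, or equivalently for $J$. So the space $N(W)$ of invariant alternating forms on $W$ is the rational N\'eron--Severi group of the torus. We write $\rho(W)$ for its dimension. For a submodule $W'$, we identify $N(W/W')$ with the space of forms in $N(W)$ whose kernel contains $W'$. We have
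\[ \rho(W_1\oplus W_2)=\rho(W_1)+\rho(W_2)+p(W_1,W_2), \]
where $p(W_1,W_2)$ is the dimension of the space of invariant pairings.

\begin{lemma}\label{exists}
Every complex torus arises from a module over a period algebra.
\end{lemma}

\begin{proof}
Write the complex structure as $\sum c_iJ_i$, with $J_i\in\End(V)$ and the $c_i$ linearly independent over $\Q$. Let $A\subset\End(V)\times\End(V)^{\rm op}$ be generated by the elements $z_i=(J_i,-J_i)$. Let $*$ exchange the two entries, put $J=\sum c_iz_i$, and let $A$ act on $V$ through the first factor.
\end{proof}

A superscript $-$ denotes the $(-1)$-eigenspace of $*$.

\begin{lemma}\label{formulas}
Let $W$ be a module and let $\ga,\gb$ be ideals.
\begin{enumerate}
\item If $\ga W=0$, then $\rho(W)=\rho(W/(\ga+\ga^*)W)$.
\item If $\ga,\gb$ are stable and $\ga+\gb=A$, then $\rho(W/(\ga\cap\gb)W)=\rho(W/\ga W)+\rho(W/\gb W)$.
\item We have $p(A,W)=\dim W$. If $\ga,\gb$ are stable, then
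\[ p(A/\ga,A/\gb)=\dim A/(\ga+\gb),\qquad \rho(A/\ga)=\dim (A/\ga)^-. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\omega\in N(W)$ we have $\omega(\ga^*W,W)=\omega(W,\ga W)=0$.

(2) By the Chinese remainder theorem the module is $W/\ga W\oplus W/\gb W$. Since $\ga^*+\gb=A$, every invariant pairing of the two summands is zero.

(3) An invariant pairing $\omega$ of $A$ and $W$ amounts to the linear form $\omega(1,\cdot)$ on $W$. Thus the invariant pairings of $A/\ga$ and $A/\gb$ are the maps $(a,b)\mapsto\lambda(a^*b)$, with $\lambda$ a linear form on $A/(\ga+\gb)$. For $\ga=\gb$, such a pairing is alternating if and only if $\lambda(c^*)=-\lambda(c)$ for all $c$.
\end{proof}

\subsection{Ideals of small codimension}
We call an ideal of codimension two in $A$ a \emph{CM ideal}.

\begin{lemma}\label{CM}
Let $A$ be a period algebra.
\begin{enumerate}
\item Every CM ideal $\gm$ is stable, and $A/\gm$ is an imaginary quadratic field on which $*$ is complex conjugation. Distinct CM ideals have non-isomorphic quotients.
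\item If $\gm$ is a CM ideal and $a\in\gm$, then $a+a^*\in\gm^2$.
\item If $I'\subset I$ are ideals with $\dim I/I'=2$, then $\gm I+I\gm\subset I'$ for some CM ideal $\gm$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $K=A/\gm$. The two-dimensional algebra $K_\R$ contains a square root of $-1$, so it is $\C$. Conjugation negates the image of $J$, and hence the images of the generators $z_i$. So the projection $\chi\colon A\to K$ satisfies $\chi(a^*)=\overline{\chi(a)}$. Two surjections $A\to K$ agree on $J$ up to sign. They are therefore equal or conjugate, and have the same kernel.

(2) The module $\gm/\gm^2$ over $K\otimes K=K\times K$ is a direct sum of two-dimensional ones. So it suffices to show $a+a^*\in\gn$ for each ideal $\gn$ of codimension four with $\gm^2\subset\gn\subset\gm$. By Wedderburn's principal theorem, $A/\gn=K\oplus K\epsilon$, where $\epsilon^2=0$ and $\epsilon\alpha=\sigma(\alpha)\epsilon$ for an automorphism $\sigma$ of $K$.

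Write the image of $J$ as $j+\beta\epsilon$ with $j,\beta\in K_\R$. Then $j^2=-1$ and $(j+\sigma(j))\beta=0$. As the $z_i$ generate $A/\gn$, we have $\beta\ne0$, and so $\sigma$ is conjugation. It follows that $\alpha+\alpha'\epsilon\mapsto\bar\alpha-\alpha'\epsilon$ is an anti-involution of $A/\gn$. It negates the image of $J$, so it is induced by $*$, as in (1). On $\gm/\gn$ it equals $-1$.

(3) Left multiplication by $J$ makes $(I/I')_\R$ a complex line, and right multiplications are $\C$-linear. Hence the left and right actions of $J$ agree up to sign, and so do those of each $z_i$. The two actions of $A$ therefore have the same image $K\subset\End(I/I')$, and $K_\R=\C$. Their kernels are CM ideals, which coincide by (1).
\end{proof}

By (1), a module killed by a CM ideal corresponds to a power of a CM elliptic curve.

\begin{lemma}\label{replace}
Let $\gm_1,\dots,\gm_t$ be distinct CM ideals, let $\gq_i$ be a stable ideal containing a power of $\gm_i$, and put $I=\bigcap\gq_i$. Let $I'\subset I$ and $\gm$ be as in Lemma \ref{CM}(3). Put $\gq=\gq_i$ if $\gm=\gm_i$, and $\gq=A$ if $\gm$ is none of the $\gm_i$. Let $L$ be the intersection of the $\gq_i$ with $\gm_i\neq\gm$, so that $I=\gq\cap L$.

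Then $I'=\gq'\cap L$ for an ideal $\gq'\subset\gq$ which contains a power of $\gm$ and has codimension two in $\gq$. The ideal $I'$ is stable if and only if $\gq'$ is. In that case every module $W$ satisfies
\[ |IW/I'W|=|\gq W/\gq'W|,\qquad \rho(W/I'W)-\rho(W/IW)=\rho(W/\gq'W)-\rho(W/\gq W). \]
\end{lemma}

\begin{proof}
Choose $e$ with $\gm^e\subset\gq$. Since $\gm^{e+1}+L=A$, we have
\begin{equation}\label{comax}
\gm^{e+1}\cap L=\gm^{e+1}L+L\gm^{e+1}\subset\gm I+I\gm.
\end{equation}
So $I'$ contains the kernel of the surjection $A\to A/\gm^{e+1}\times A/L$, and its image lies in the first factor. Put $\gq'=I'+\gm^{e+1}$. The assertions follow from the Chinese remainder theorem and Lemma \ref{formulas}(2).
\end{proof}

\subsection{Modules over local period algebras}

\begin{lemma}\label{local}
Suppose that $A$ has a nilpotent CM ideal $\gm$. Let $W$ be a module, and put $k_j=|\gm^{j-1}W/\gm^jW|$ and $s_j=\dim(\gm^{j-1}/\gm^j)^-$ for $j\ge1$.
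\begin{enumerate}
\item If $\dim\gm/\gm^2\le2$, then all ideals are powers of $\gm$, the algebra $A$ is self-injective, and
\[ \rho(W)=\sum_{j\ge1}\big(k_j(k_j-1)+s_jk_j\big),\qquad s_j\in\{0,1,2\}. \]
The first two terms of this sum are $k_1^2$ and $k_2(k_2+1)$.
\item If $\gm^2=0$, then $\rho(W)-\rho(W/\gm W)$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Nakayama's lemma $\gm=A\epsilon=\epsilon A$ for some $\epsilon$, so every one-sided ideal is a power of $\gm$. The injective module $\Hom_\Q(A,\Q)$ then has a unique maximal submodule. It is therefore cyclic, and hence isomorphic to $A$.

By K\"othe's theorem \cite{Ko}, modules over an artinian principal ideal ring are direct sums of cyclic modules. Thus $W$ is a sum of modules $A/\gm^e$ of dimension $2e$, and $k_j$ counts those with $e\ge j$. By Lemma \ref{formulas}(3), a summand contributes $s_1+\dots+s_e$ to $\rho(W)$, and a pair of summands contributes $2\min(e,e')$. This gives the formula. By Lemma \ref{CM} we have $s_1=1$, and $s_2=2$ unless $\gm=0$.

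(2) Write $A/\gm=\Q(\sqrt{-d})$, and lift $\sqrt{-d}$ to an element $\tau\in A^-$. Then $\tau^2+d\in\gm$ is fixed by $*$. It vanishes, because $*=-1$ on $\gm$ by Lemma \ref{CM}(2). So $A=K\oplus\gm$ with $K=\Q(\tau)$.

Put $U=\gm W$, and choose a $K$-linear decomposition $W=W_0\oplus U$. Invariant forms vanish on $U\times U$. An element of $N(W)$ therefore consists of an arbitrary element of $N(W/U)$, regarded as a form on $W_0$, and a pairing $\beta\colon U\times W_0\to\Q$ such that
\[ \beta(\alpha y,v)=\beta(y,\bar\alpha v),\qquad \beta(bv,v')=\beta(bv',v) \]
for all $\alpha\in K$, $b\in\gm$, $y\in U$ and $v,v'\in W_0$. These pairings form a $K$-vector space under $(\alpha\beta)(y,v)=\beta(\alpha y,v)$, so their dimension over $\Q$ is even.
\end{proof}

\subsection{Two numerical lemmas}
A \emph{representation} of an integer $x$ is an expression
\[ x=m_1^2+\dots+m_t^2+k(k+1)+2l,\qquad w\le k,\quad 2l\le w(w+1), \]
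in non-negative integers $m_i,k,w,l$. Its \emph{size} is $m_1+\dots+m_t+k+w$. It is \emph{pure of size $u$} if $k=0$ and the non-zero $m_i$ are distinct with sum $u$. Let $S_u$ be the set of integers having a representation of size at most $u$.

Adjoining $m^2$ as the first square shows that $m^2+S_u\subset S_{m+u}$. If $u\le m$ and $m+u\le g$, then the representation so obtained satisfies \eqref{cond}. Put
\[ \theta(u)=\lfloor (u+1)^2/2\rfloor. \]
The next two proofs use greedy decompositions, as do \cite[Section 7]{HL} and \cite{HO}.

\begin{lemma}\label{smallx}
If $0\le x\le\theta(u)$, then $x\in S_u$. Unless $(u,x)$ is $(0,0)$, $(1,1)$ or $(5,17)$, some representation of $x$ of size at most $u$ is not pure of size $u$.
\end{lemma}

\begin{proof}
The cases $x=0,1$ are clear. For $x\ge2$ we find a representation whose size $\sigma$ satisfies $x>\theta(\sigma-1)$, so that $\sigma\le u$. It will have $k\ge1$, except for $x=17$, where $\sigma=5$. We use the identity
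\[ \theta(a+b)=a(a+1)+b(b+1)-\lfloor(a-b)^2/2\rfloor. \]

Write $x=\delta+k(k+1)+2l$ with $\delta\in\{0,1\}$ and $0\le l\le k$. Let $w\geq 0$ be minimal with $2l\le w(w+1)$. This is a representation of size $\sigma=\delta+k+w$. If $l=0$, then $x\ge\theta(k)+\delta>\theta(\sigma-1)$.

Let $l\ge1$, so that $2l\ge(w-1)w+2$. If $\delta=0$, then $x>k(k+1)+(w-1)w\ge\theta(\sigma-1)$. If $\delta=1$, then
\[ x-\theta(\sigma-1)\ge\lfloor(k-w)^2/2\rfloor-2w+3. \]
As $k-w\ge l-w\ge(w-1)(w-2)/2$, the right-hand side is positive unless $(w,k)$ is one of $(2,2)$, $(2,3)$, $(3,4)$, $(3,5)$, $(4,7)$. This leaves $x=11,17,19,29,39,41,71$. For $x=19$ and $x=41$ the same representation works, since $\sigma=6,9$ respectively, while $\theta(5)=18$ and $\theta(8)=40$. For the other values use
\begin{gather*}
11=3^2+1\cdot2,\qquad 17=4^2+1^2,\qquad 29=5^2+1\cdot2+2,\\
39=6^2+1^2+1\cdot2,\qquad 71=8^2+1^2+2\cdot3.
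\end{gather*}
These have sizes $4,5,7,8,11$.
\end{proof}

\begin{lemma}\label{smallrho}
Let $g\ge2$. If $0\le\rho\le\lceil g^2/2\rceil$ or $\rho=\binom{g+1}2$, then \eqref{form} and \eqref{cond} have a solution. Unless $(g,\rho)=(3,5)$, they have one which is not pure.
\end{lemma}

\begin{proof}
We have $\binom{g+1}2=\lceil g/2\rceil^2+k(k+1)$ with $k=\lfloor g/2\rfloor$. So assume $2\rho\le g^2+1$. Write $\rho=m^2+r$ with $0\le r\le 2m$, and let $u\geq 0$ be minimal with $r\le\theta(u)$. Then $r\in S_u$, and $u\le m$ because $\theta(m)\ge2m$.

We claim that $m+u\le g$. This is clear if $u=0$. If $u\ge1$, then $2r\ge u^2+1$ by minimality. Suppose that $g\le m+u-1$. Then $2m^2+u^2\le(m+u-1)^2$, that is, $m(2u-2-m)\ge2u-1$. This forces $m\le2u-4$. Hence $u^2+1\le2r\le4m\le8u-16$, which is impossible.

Thus we have a solution. By Lemma \ref{smallx} we can choose it not pure, unless $m+u=g$ and $(u,r)$ is $(0,0)$, $(1,1)$ or $(5,17)$. In the last case $m\ge9$. The inequality $2\rho\le g^2+1$ then leaves only $(g,\rho)=(2,2)$, $(3,5)$ and $(14,98)$. The solutions $2=1^2+1^2$ and $98=7^2+7^2$ are not pure.
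\end{proof}

\section{Restrictions on the Picard number}\label{sec:restr}

Let $A$ be a period algebra, $V$ a module and $I$ a stable ideal, possibly $I=A$. In this section and the next we write
\[ u=|IV|,\qquad x=\rho(V)-\rho(V/IV)\geq 0. \]

\subsection{Bounds from generic vectors}
Let $f(j)$ be the maximum of $|Iv_1+\dots+Iv_j|$ over all $v_1,\dots,v_j\in V$, and let $n$ be minimal with $f(n)=u$. The maximum $f(j)$ is attained on a non-empty Zariski open subset of $V^j$. We can therefore fix $v_1,\dots,v_n\in V$ such that any $j$ of them attain $f(j)$, for every $j$.

Put $M_j=Iv_1+\dots+Iv_j$ and $d_j=f(j)-f(j-1)$. Since $(M_j+Iv_{j+1})/M_j$ is a quotient of $(M_{j-1}+Iv_{j+1})/M_{j-1}$, we have
\[ d_1\ge d_2\ge\dots\ge d_n\ge1,\qquad d_1+\dots+d_n=u. \]
We call $(d_1,\dots,d_n)$ the \emph{profile} of $(V,I)$.

\begin{prop}\label{bound}
We have
\[ x\le\sum_{j=0}^{n-1}2\big(u-f(j)\big). \]
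The term with index $j$ may be lowered by one whenever $bv_{j+1}\notin M_j$ for some $b\in I$ with $b=b^*$. For $I=A$ this applies to every term.
\end{prop}

\begin{proof}
Send $\omega\in N(V/M_j)$ to the linear form $\omega(v_{j+1},\cdot)$ on $IV/M_j$, a space of dimension $2(u-f(j))$. As $I$ is stable, this form vanishes exactly when $\omega(Iv_{j+1},V)=0$. So the kernel of the map is $N(V/M_{j+1})$, and the bound follows by summing over $j$.

If $b=b^*$, then $\omega(v,bv)=\omega(bv,v)=-\omega(v,bv)$ for all $v$. Hence all the linear forms above vanish on $bv_{j+1}$. For $I=A$ take $b=1$.
\end{proof}

\begin{cor}\label{bounds}
With the above notation:
\begin{enumerate}
\item $x\le u(n+1)\le u(u+1)$;
\item if $d_1\ge2$, then $x\le u^2-u+2$;
\item $x\le\theta(u)$, unless $n>u/2$ and the profile ends in $(1,1)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1) use $f(j)\ge ju/n$. For (2) use $f(j)\ge j+1$ for $1\le j\le n$. If $n\le u/2$, then (1) gives $x\le u(u+2)/2\le\theta(u)$. If the profile does not end in $(1,1)$, then $f(j)\ge2j$ for $j<n$, and so $x\le\sum_{0\le j<u/2}2(u-2j)=\theta(u)$.
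\end{proof}

\subsection{Ideals from profiles}
For a vector or a module $W$, let $\Ann_I W$ be the set of elements of $I$ which kill it. The proof of the next lemma starts with a standard argument on spaces of matrices of bounded rank; see \cite{Fl} and \cite{dSP}.

\begin{lemma}\label{flanders}
Let $W$ be a module and $d=\max_{y\in W}|Iy|$. If $y_1,y_2\in W$ satisfy $|Iy_1+Iy_2|=2d$, then $\Ann_Iy_1=\Ann_Iy_2=\Ann_IW$. This ideal has codimension $2d$ in $I$.
\end{lemma}

\begin{proof}
We have $|Iy_i|=d$ and $Iy_1\cap Iy_2=0$. We first show that $a\in\Ann_Iy_i$ implies $aW\subset Iy_i$. Suppose that $ay\notin Iy_i$ for some $y\in W$. Choose $b_1,\dots,b_{2d}\in I$ such that the $b_\nu y_i$ form a basis of $Iy_i$. The $2d+1$ vectors $ay$ and $b_\nu(y_i+cy)$ are linearly independent for $c=0$, and hence for some rational $c\ne0$. They all lie in $I(y_i+cy)$, contrary to the definition of $d$.

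Now let $a\in\Ann_Iy_1$. Then $ay_2\in Iy_1\cap Iy_2=0$, and so $aW\subset Iy_1\cap Iy_2=0$. The same holds with $y_1$ and $y_2$ exchanged.
\end{proof}

\begin{prop}\label{layer}
If the profile of $(V,I)$ ends in $(1,1)$, then there is an ideal $I'\subset I$ with $\dim I/I'=2$ and $|IV/I'V|=n$.
\end{prop}

\begin{proof}
For $i\ne j$ put
\[ W_i=V\Big/\sum_{\nu\ne i}Iv_\nu,\qquad W_{ij}=V\Big/\sum_{\nu\ne i,j}Iv_\nu. \]
Then $|IW_i|=1$ and $|IW_{ij}|=2$. By the minimality of $n$, we have $|Iy|\le1$ for all $y\in W_{ij}$. Lemma \ref{flanders}, applied to the images of $v_i$ and $v_j$, shows that $\Ann_IW_{ij}$ has codimension two in $I$.

We have $\Ann_IW_{ij}\subset\Ann_IW_i\subsetneq I$, and all ideals have even dimension. Hence $\Ann_IW_i=\Ann_IW_{ij}=\Ann_IW_j$. So the ideal $I'=\Ann_IW_i$ does not depend on $i$.

The natural map $IV\to\bigoplus_iIW_i$ kills $I'V$. It is surjective, because $Iv_i$ maps onto the $i$-th summand and to zero in the others. Thus $|IV/I'V|\ge n$. Equality holds, since $IV/I'V$ is a quotient of $(I/I')^n$.
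\end{proof}

\subsection{Proof of Theorem \ref{structure}}
Let $X$ be given by a module $V$, as in Lemma \ref{exists}, and put $\rho=\rho(X)$. We will show:
\begin{equation}\label{top}
\text{there is a CM ideal $\gm$ with } m:=|V/\gm V|\ge g/2.
\end{equation}
This suffices, because $\rho(V/\gm V)=m^2$, and Corollary \ref{bounds}(1) for $I=\gm$ gives the stated inequalities.

Take $I=A$. Proposition \ref{bound} gives $\rho\le g(n+1)-n$. If $n\le(g-1)/2$, this is at most $(g^2+1)/2$, against the hypothesis. So $n\ge g/2$. If the profile ends in $(1,1)$, then \eqref{top} follows from Proposition \ref{layer}.

Assume that it does not. Then $f(j)\ge2j$ for $j<n$, and so
\[ \rho\le\sum_{0\le j<g/2}(2g-4j-1)=\binom{g+1}2. \]
With $h=\lfloor g/2\rfloor$, the hypotheses of the theorem now say that
\begin{equation}\label{defect}
0<\binom{g+1}2-\rho<h.
\end{equation}
In particular $g\ge4$. We derive a contradiction in each of two cases.

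\textbf{Case (a): $d_1\ge3$.} Here $f(j)\ge2j+1$ for $1\le j<n$. Hence
\[ \rho\le2g-1+\binom{g-2}2=\binom{g+1}2-(g-2), \]
which contradicts \eqref{defect}.

\textbf{Case (b): $d_1=2$.} The profile consists of $h\ge2$ twos, followed by a one if $g$ is odd. By Lemma \ref{flanders}, the ideal $\ga=\Ann_AV$ has codimension four. If $\ga$ is not stable, then $\ga+\ga^*$ is $A$ or a CM ideal. As $V$ has $n$ generators, Lemma \ref{formulas}(1) then gives $\rho\le n^2=\lceil g/2\rceil^2$, which is too small.

So $\ga$ is stable, and we may assume that $\ga=0$ and $\dim A=4$. Either $A$ is semisimple, or its radical is a CM ideal of dimension two. In both cases $A$ is self-injective, by Lemma \ref{local}(1) in the second. The submodule $M_h$ is free of rank $h$, so $V\cong A^h\oplus W$ with $|W|=g-2h\le1$. Then $\rho(W)=|W|$, and Lemma \ref{formulas}(3) yields
\[ \rho=h\rho(A)+4\binom h2+(2h+1)|W|=\binom{g+1}2-h\big(3-\rho(A)\big). \]
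This again contradicts \eqref{defect}. \qed

\begin{cor}\label{gaps}
Let $X$ be a complex torus of dimension $g$, and let $1\le s\le g/2$.
\begin{enumerate}
\item If $\rho(X)>(g-s)^2+s(s+1)$, then $\rho(X)\ge(g-s+1)^2$.
\item Let $X$ be an abelian variety with $\rho(X)>\max\{\binom{g+1}2,(g-s)^2+s^2\}$. Then $\rho(X)=g^2$ if $s=1$, and $\rho(X)\ge(g-s+1)^2+1$ if $s\ge2$.
\end{enumerate}
\end{cor}

\begin{proof}
On integers $m\ge g/2$ the function $m^2+(g-m)(g-m+1)$ is increasing, with least value $\binom{g+1}2$. So Theorem \ref{structure} applies in both parts, and in (1) it gives $m>g-s$.

In (2) the module $V$ is semisimple. By \eqref{top}, $X$ is isogenous to $E^m\times X'$ with $\Hom(E,X')=0$. Thus $\rho(X)=m^2+\rho(X')\le m^2+(g-m)^2$, and again $m>g-s$. Finally, $\rho(X')\ge1$ if $m<g$.
\end{proof}

For $s=1$, $g\ge4$, and for $s=2$, $g\ge7$, the maximum in (2) is its second entry. This gives the gaps \eqref{HLgaps} of Hulek and Laface.

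\section{Structure of complex tori with large Picard number}\label{sec:structure}

We now study $x$ when $I$ is an intersection of CM ideals. If $x>\theta(u)$, then Proposition \ref{layer} produces either a further CM ideal or a non-split extension. In the first case we can iterate. In the second, the following restriction is all that we need.

\begin{prop}\label{parity}
Let $\gm_1,\dots,\gm_t$ be distinct CM ideals, and let $I=\bigcap\gq_i$, where $\gq_i$ is a stable ideal of codimension at most four with $\gm_i^2\subset\gq_i\subset\gm_i$. If $x$ is odd, then $x\le u^2-u+1$ or $x=u^2$.
\end{prop}

\begin{proof}
Suppose that $x$ is odd and $x>u^2-u+2$. By Corollary \ref{bounds}, $u\ge2$ and the profile is $(1,\dots,1)$. Proposition \ref{layer} gives an ideal $I'$ of codimension two in $I$ with $I'V=0$. It is stable, since otherwise $I'+I'^*=I$, and $x=0$ by Lemma \ref{formulas}(1). In the notation of Lemma \ref{replace},
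\[ x=\rho(V/\gq'V)-\rho(V/\gq V),\qquad |\gq V/\gq'V|=u. \]

The local algebra $A/\gq'$ has dimension at most six. Let $\gm'$ be its maximal ideal. If $\dim\gm'/\gm'^2=4$, then $\gm'^2=0$ and $\gq\subset\gm$. By Lemma \ref{local}(2), both $\rho(V/\gq'V)$ and $\rho(V/\gq V)$ then have the parity of $\rho(V/\gm V)$, and $x$ would be even.

So Lemma \ref{local}(1) applies, and $\gq/\gq'$ is the last non-zero power of $\gm'$. Hence $x=u(u-1)+su$ with $s\in\{0,1,2\}$. As $x$ is odd, $s=1$.
\end{proof}

\begin{prop}\label{induction}
Let $I=\gm_1\cap\dots\cap\gm_t$ be an intersection of distinct CM ideals.
\begin{enumerate}
\item We have $x\in S_u$.
\item If every representation of $x$ of size at most $u$ is pure of size $u$, then $V$ is a direct sum of two-dimensional modules.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $u$.

\textbf{Step 1.} Suppose that $n>u/2$ and that the profile ends in $(1,1)$. Take $I'$ as in Proposition \ref{layer}, and $\gm,\gq,\gq'$ as in Lemma \ref{replace}. Put $u'=|I'V|=u-n$ and $x'=\rho(V)-\rho(V/I'V)$.

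If $\gq=A$, then $\gq'=\gm$, and $I'=I\cap\gm$ is again an intersection of CM ideals. We have $x=n^2+x'$, and $x'\in S_{u'}$ by induction. This proves (1). The hypothesis of (2) passes from $(u,x)$ to $(u',x')$, so (2) also follows by induction.

If $\gq=\gm$, then $\gm/\gq'$ is a simple module over the local algebra $A/\gq'$, and so $\gm^2\subset\gq'$. By Lemma \ref{CM}(2), $\gq'$ is stable. Lemmas \ref{replace} and \ref{local}(1) give $x=n(n+1)+x'$. By Corollary \ref{bounds}(1) and Proposition \ref{parity}, applied to $I'$, one of the following holds:
\begin{itemize}
\item $x'=2l$ with $2l\le u'(u'+1)$;
\item $u'\ge1$, and $x'=1^2+2l$ with $2l\le(u'-1)u'$;
\item $x'=u'^2$.
\end{itemize}
Since $u'<n$, each case gives a representation of $x$ of size $u$ with $k=n$, where $w$ is $u'$, $u'-1$ and $0$ respectively. So (1) holds, and the hypothesis of (2) fails.

\textbf{Step 2.} From now on suppose that Step 1 does not apply. Then $x\le\theta(u)$ by Corollary \ref{bounds}(3). Lemma \ref{smallx} proves (1), and it reduces (2) to the pairs $(u,x)=(0,0)$, $(1,1)$ and $(5,17)$. If $u=0$, then $V$ is a module over the product of quadratic fields $A/I$, and we are done.

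\textbf{Step 3.} Let $(u,x)=(1,1)$, so that $IV$ is simple. Suppose that $I^2V=0$. Then $\gm IV=0$ for some $\gm=\gm_i$. By Lemma \ref{formulas}(1), all forms in $N(V)$ come from $V/(\gm I+I\gm)V$. By \eqref{comax} with $e=1$ and Lemma \ref{formulas}(2), we get $x=\rho(V/\gm^2V)-\rho(V/\gm V)$. This is even by Lemma \ref{local}(2), a contradiction.

Hence $I^2V=IV$. Since $x\ne0$, some $\omega\in N(V)$ is non-zero on $I^2V\times V$, and therefore on $IV\times IV$. It is then non-degenerate on the plane $IV$. The orthogonal complement of this plane is a submodule, so $V\cong IV\oplus V/IV$, as required.

\textbf{Step 4.} We show that $(u,x)=(5,17)$ is impossible here. Corollary \ref{bounds}(1) gives $n\ge3$. As Step 1 does not apply, the profile is $(2,2,1)$. By Lemma \ref{flanders}, the ideal $I'=\Ann_IV$ equals $\Ann_Iv_1$ and $\Ann_Iv_2$, and $Iv_1\cap Iv_2=0$. If some $b\in I\setminus I'$ satisfied $b=b^*$, then Proposition \ref{bound} would give $x\le9+5+2=16$. So $b+b^*\in I'$ for all $b\in I$. In particular $I'$ is stable, and we may assume that $I'=0$.

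Now $*=-1$ on $I$. Applying this to $ab$, we find $ab=ba^*$ for all $a\in A$ and $b\in I$. Thus $J$ anticommutes with every element of $I$. It then both commutes and anticommutes with a product of two such elements, so $I^2=0$.

Lift the primitive idempotents of $A/I$ to orthogonal idempotents $e_1,\dots,e_t$ with sum $1$. As $e_i^*\equiv e_i$ modulo $I$, they commute with $I$. Hence $e_iAe_j=e_iIe_j=0$ for $i\ne j$. So $A$ is a product of local algebras whose radicals have square zero, that is, $\bigcap\gm_i^2=0$. By Lemmas \ref{formulas}(2) and \ref{local}(2), $x$ is even, a contradiction.
\end{proof}

\begin{cor}\label{necessary}
Let $X$ be a complex torus of dimension $g\ge2$ and Picard number $\rho$. Then \eqref{form} and \eqref{cond} have a solution. If all solutions are pure and $(g,\rho)\ne(3,5)$, then $X$ is isogenous to a product of elliptic curves.
\end{cor}

\begin{proof}
By Lemma \ref{smallrho} we may assume that $X$ satisfies the hypotheses of Theorem \ref{structure}. Apply Proposition \ref{induction} to the ideal $I=\gm$ of \eqref{top}. We get $\rho=m^2+x$ with $x\in S_{g-m}$. Since $g-m\le m$, every representation of $x$ of size at most $g-m$ gives a solution of \eqref{form} and \eqref{cond}. If all these solutions are pure, then Proposition \ref{induction}(2) applies.
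\end{proof}

\section{Realizing Picard numbers}\label{sec:constr}

For tori $X$ and $X'$, the invariant pairings of their rational homology groups form the space $\Hom(X,X'^\vee)\otimes\Q$. Hence $\rho(X\times X')=\rho(X)+\rho(X')$ whenever $X$ and $X'^\vee$ have no simple subquotient in common, up to isogeny.

\subsection{Raising the dimension}

\begin{lemma}\label{pad}
For every complex torus $X$ of dimension $g\ge1$ there is a non-algebraic torus $X'$ of dimension $g+1$ with $\rho(X')=\rho(X)$.
\end{lemma}

\begin{proof}
Choose an elliptic curve $E$ with $\Hom(E,X^\vee)=0$. Let $(V,J)$ and $(V_E,J_E)$ correspond to $X$ and $E$. For every $\Theta\colon V_\R\to V_{E,\R}$ with $J_E\Theta+\Theta J=0$, the matrix
\[ \begin{pmatrix}J_E&\Theta\\0&J\end{pmatrix} \]
is a complex structure on $(V_E\oplus V)_\R$. It defines an extension $X'$ of $X$ by $E$. The maps $\Theta$ form a real vector space of dimension $2g$, and the extension splits up to isogeny only if $\Theta=\Phi J-J_E\Phi$ for a rational $\Phi$. Choose $\Theta$ outside this countable set. Then $X'$ is not algebraic, by Poincar\'e's reducibility theorem.

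A class $\omega\in\NS(X')\otimes\Q$ vanishes on $V_E\times V_E$, since otherwise the orthogonal complement of $V_E$ would split the extension. It therefore induces an element of $\Hom(E,X^\vee)\otimes\Q=0$. So $\omega$ comes from $X$.
\end{proof}

\subsection{Extensions of a CM curve}

\begin{prop}\label{construct}
Let $m,k,w,l\ge0$ satisfy $k+w\le m$, $w\le k$ and $2l\le w(w+1)$. There is a torus of dimension at most $m+k+w$ and Picard number $m^2+k(k+1)+2l$, all of whose simple subquotients are elliptic curves with CM by $\Q(i)$. It is non-algebraic if $k\ge1$.
\end{prop}

\begin{proof}
Let $K=\Q(i)$ and $A=K\oplus K\epsilon_1\oplus K\epsilon_2$, with $\epsilon_\mu\epsilon_\nu=0$ and $\epsilon_\nu\alpha=\bar\alpha\epsilon_\nu$ for $\alpha\in K$. Let $*$ be conjugation on $K$ and $-1$ on $\gm=K\epsilon_1\oplus K\epsilon_2$. With $J=i+\sqrt2\,\epsilon_1+\sqrt3\,\epsilon_2$, this is a period algebra. Choose three distinct $K$-lines $\gn_1,\gn_2,\gn_3\subset\gm$. They are stable ideals. Consider
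\[ V=A^b\oplus(A/\gn_1)^{j_1}\oplus(A/\gn_2)^{j_2}\oplus(A/\gn_3)^{j_3}\oplus(A/\gm)^e,\qquad b+j_1+j_2+j_3+e=m. \]
By Lemma \ref{formulas}(3), a summand $A/\ga$ contributes $1+\dim\gm/\ga$ to $\rho(V)$. A pair of summands $A/\ga$, $A/\gb$ contributes $2+\dim\gm/(\ga+\gb)$. Therefore
\begin{equation}\label{value}
|V|=m+2b+\sum_\nu j_\nu,\qquad \rho(V)=m^2+2b(b+1)+\sum_\nu\big(j_\nu(j_\nu+1)+2bj_\nu\big).
\end{equation}

If $l=0$, take $j_1=k$ and $b=j_2=j_3=0$. If $l\ge1$, write $2l=j(j+1)+2b+2$ with $0\le b\le j$. Then $j+1\le w\le k$. Take
\[ j_1=k-b,\qquad j_2=j-b,\qquad j_3=1. \]
This is possible, because $b+j_1+j_2+j_3\le k+w\le m$. Now \eqref{value} gives $|V|=m+k+j+1$ and
\[ \rho(V)=m^2+k(k+1)+j(j+1)+2b+2, \]
as required. If $k\ge1$, then $\gm V\ne0$. So $V$ is not semisimple, and the torus is not algebraic.
\end{proof}

\begin{rmk}\label{threefive}
By \eqref{value}, the module $V=A$ is a non-algebraic torus with $(g,\rho)=(3,5)$. The module $A/\gn_1\oplus(A/\gm)^{g-2}$ is a torus of dimension $g$ with Picard number $(g-1)^2+2$.
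\end{rmk}

\subsection{A simple non-algebraic torus}

\begin{lemma}\label{quartic}
There is a simple non-algebraic torus $Z$ of dimension two with $\rho(Z^h)=2h^2$ for all $h$.
\end{lemma}

\begin{proof}
Let $K=\Q(i)$ and $A=K(\sqrt{1+i})$, and let $*$ be the non-trivial automorphism of $A$ over $K$. The field $A$ is not Galois over $\Q$, so $K$ is its only quadratic subfield. As a $K_\R$-algebra, $A_\R\cong\C\times\C$, and $*$ exchanges the factors. The element $J=(i,-i)$ does not lie in $K_\R$, so it makes $A$ a period algebra.

Let $Z$ correspond to the simple module $A$. By Lemma \ref{formulas}(3), $\rho(Z^h)=2h+4\binom h2=2h^2$. The element $i\in K$ is fixed by $*$, so every invariant form satisfies $\omega(iv,Jiv)=-\omega(v,Jv)$. Hence $Z$ has no polarization.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{algebraic}}
The condition in Theorem \ref{main} is necessary by Corollary \ref{necessary}. Conversely, take a solution of \eqref{form} and \eqref{cond}. If $\rho=0$, use a very general torus, or the examples of \cite{BZ}. Otherwise let $X_1$ be the torus given by Proposition \ref{construct} with $m=m_1$. Let $E_2,\dots,E_t$ be elliptic curves whose CM fields differ from each other and from $\Q(i)$. Then
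\[ X_1\times E_2^{m_2}\times\dots\times E_t^{m_t} \]
has Picard number $\rho$ and dimension at most $g$. If necessary, we raise the dimension to $g$ by Lemma \ref{pad}. This proves Theorem \ref{main}.

In Theorem \ref{algebraic}, (3) implies (2) by Corollary \ref{necessary}, and (2) clearly implies (1). Suppose that some solution is not pure. If $k\ge1$, or if $k=0$ and $\sum m_i<g$, then the torus just constructed is not algebraic. In the remaining case that torus is a product $\prod E_i^{m_i}$, with $m_i=m_j\ge1$ for some $i\ne j$. Replacing $E_i^{m_i}\times E_j^{m_j}$ by $Z^{m_i}$ gives a non-algebraic torus with the same dimension and Picard number. So (1) implies (3). The pair $(3,5)$ is covered by Remark \ref{threefive}. \qed

\section{Asymptotic behaviour of Picard numbers of complex tori}\label{sec:asymp}

In this section all intervals consist of integers. The proof of Theorem \ref{main} shows that, for $g\ge2$,
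\begin{equation}\label{union}
P_g=\big[0,\lceil g^2/2\rceil\big]\ \cup\bigcup_{0\le s\le g/2}\big((g-s)^2+S_s\big).
\end{equation}
We therefore begin with the sets $S_u$.

\subsection{The gaps in $S_u$}

\begin{lemma}\label{shape}
There is a constant $C\ge1$ such that the following holds for all $u$.
\begin{enumerate}
\item $[0,u^2-Cu^{3/2}]\subset S_u\subset[0,u(u+1)]$.
\item If $u=k+j$ with $0\le j\le k$, then $S_u$ contains $k^2+S_j$ and $k(k+1)+[0,j^2-j]$.
\item Every element of $S_u$ above $\theta(u)$ lies in $k^2+S_j$ or in $k(k+1)+[0,j(j+1)]$, for some decomposition $u=k+j$ with $0\le j<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a representation of $x$ of size at most $u$, let $q$ be the largest of the numbers $m_i,k,w$. Then $x\le u(q+1)$, which gives the second inclusion in (1). If $x>\theta(u)$, then $q>u/2$. Since $w\le k$, the number $q$ is then $k$ or one of the $m_i$, and (3) follows.

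Put $c=\lceil2\sqrt u\,\rceil$. If $m\le u-c$ and $0\le r\le2m$, then $r\le\theta(c)$, so $m^2+r\in S_u$ by Lemma \ref{smallx}. This gives the first inclusion in (1). The first assertion of (2) is clear. For the second, when $j\geq 1$, take $w=j-1$ and $m_1\in\{0,1\}$.
\end{proof}

Let $\gamma(u)$ be the number of integers in $[0,u(u+1)]$ outside $S_u$. For $z\ge0$ put
\[ \Gamma(z)=\sum_{n\ge1}a_nz^{1+2^{-n}}. \]
The series converges because $a_{n+1}<a_n/2$.

\begin{prop}\label{gamma}
We have $\gamma(u)=\Gamma(u)+O(u)$, and
\[ \sum_{j\le\sqrt z}\gamma(j)=\Gamma(z)-\tfrac43z^{3/2}+O(z). \]
\end{prop}

\begin{proof}
Let $u$ be large. For $1\le j\le u$ put $k=u-j$ and $Q_j=[k^2,(k+1)^2-1]$. These intervals cover all but $O(u)$ elements of $[0,u(u+1)]$.

Suppose that $j\le\sqrt u-2$, so that $(j+1)(j+2)<k$ and $k^2>\theta(u)$. Consider the sets in Lemma \ref{shape}(3). Those with index less than $j$ lie above $Q_j$. Those with index greater than $j$ lie below $Q_j$, since their elements are at most $(k-1)k+(j+1)(j+2)<k^2$. The two sets with index $j$ are disjoint and contained in $Q_j$. By Lemma \ref{shape}(2) and (3),
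\[ \#(Q_j\setminus S_u)=2u-2j^2+\gamma(j)+O(j). \]

If $\sqrt u-2<j\le u/2$, then Lemma \ref{shape}(1) and (2) give
\[ \#(Q_j\setminus S_u)\le2\max\{0,\,u-j^2+Cj^{3/2}\}. \]
This is $O(u^{3/4})$, and it vanishes for all but $O(u^{1/4})$ of these $j$. If $j>u/2$, then $Q_j\subset[0,\theta(u)]\subset S_u$. Summing over $j$, we obtain
\begin{equation}\label{rec}
\gamma(u)=\tfrac43u^{3/2}+\sum_{j\le\sqrt u}\gamma(j)+O(u).
\end{equation}

On the other hand, $\Gamma$ is increasing, and the recursion for the $a_n$ gives
\begin{equation}\label{int}
\sum_{j\le\sqrt z}\Gamma(j)=\int_0^{\sqrt z}\Gamma(y)\,dy+O(z^{3/4})=\Gamma(z)-\tfrac43z^{3/2}+O(z^{3/4}).
\end{equation}
By \eqref{rec} and \eqref{int}, the function $\eta=|\gamma-\Gamma|$ satisfies $\eta(u)\le\sum_{j\le\sqrt u}\eta(j)+C_1u$ for a constant $C_1$. For $u\ge4$ we have $\sum_{j\le\sqrt u}j\le\frac34u$. So induction gives $\eta(u)\le C_2u$, for any $C_2\ge4C_1$ which works for $u\le3$. This is the first assertion. The second follows from it and \eqref{int}.
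\end{proof}

\subsection{Proof of Theorem \ref{count}}
Let $g$ be large. For $1\le s\le g$ put
\[ Q_s=[(g-s)^2,(g-s+1)^2-1]. \]
Suppose that $s\le\sqrt{2g}-3$. Then $(g-s-1)^2+(s+1)(s+2)<(g-s)^2$. So the only set in \eqref{union} which meets $Q_s$ is $(g-s)^2+S_s$, and this set is contained in $Q_s$. Hence
\[ \#(Q_s\setminus P_g)=2g-s^2-3s+\gamma(s)>0. \]
If $\sqrt{2g}-3<s\le g/2$, then Lemma \ref{shape}(1) gives
\[ \#(Q_s\setminus P_g)\le\max\{0,\,2g-s^2+Cs^{3/2}\}. \]
This is $O(g^{3/4})$, and it vanishes for $s\ge\sqrt{2g}+C_3g^{1/4}$, with a suitable constant $C_3$. If $s>g/2$, then $Q_s\subset P_g$ by \eqref{union}. Summing over $s$, we find
\[ g^2-\#P_g=\tfrac23(2g)^{3/2}+\sum_{s\le\sqrt{2g}}\gamma(s)+O(g). \]
Proposition \ref{gamma} with $z=2g$ now gives the stated expansion.

The same estimates show that the largest $s$ with $Q_s\not\subset P_g$ is $\sqrt{2g}+O(g^{1/4})$. So the smallest positive integer outside $P_g$ is $g^2-(2g)^{3/2}+O(g^{5/4})$. \qed

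\begin{thebibliography}{99}

\bibitem{AD} R.~Auffarth and J.~Duque Franco, \emph{On the Picard number and the extension degree of period matrices of complex tori}, arXiv:2503.21642.

\bibitem{BZ} T.~Bandman and Yu.~G.~Zarhin, \emph{Simple complex tori of algebraic dimension 0}, arXiv:2106.10308.

\bibitem{BL99} C.~Birkenhake and H.~Lange, \emph{Complex tori}, Progress in Mathematics 177, Birkh\"auser, 1999.

\bibitem{BL04} C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, second edition, Grundlehren der mathematischen Wissenschaften 302, Springer, 2004.

\bibitem{EF} G.~Elencwajg and O.~Forster, \emph{Vector bundles on manifolds without divisors and a theorem on deformations}, Ann. Inst. Fourier 32 (1982), no.~4, 25--51.

\bibitem{Fl} H.~Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. 37 (1962), 10--16.

\bibitem{HO} P.~Heikoop and P.~\'O Cath\'ain, \emph{Dimensions of semi-simple matrix algebras}, arXiv:1905.03878.

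\bibitem{HL} K.~Hulek and R.~Laface, \emph{On the Picard numbers of abelian varieties}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 19 (2019), no.~3; arXiv:1703.05882.

\bibitem{Ko} G.~K\"othe, \emph{Verallgemeinerte Abelsche Gruppen mit hyperkomplexem Operatorenring}, Math. Z. 39 (1935), 31--44.

\bibitem{La} R.~Laface, \emph{On the Picard numbers of abelian varieties in positive characteristic}, arXiv:1803.08704.

\bibitem{OZ} F.~Oort and Yu.~G.~Zarhin, \emph{Endomorphism algebras of complex tori}, Math. Ann. 303 (1995), 11--29.

\bibitem{dSP} C.~de Seguins Pazzis, \emph{Local linear dependence seen through duality I}, arXiv:1306.1845.

\end{thebibliography}

\end{document}
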